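\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Cb}{\mathrm{C}_{\mathrm{b}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Bierstedt--Schmets problem]{The Bierstedt--Schmets problem and closed graph theorems for spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of Bierstedt and Schmets whether $\CC(K;U)$ is bornological for a compact space $K$ and an LB-space $U$. We show that this holds for all strong duals $U$ of Fr\'echet--Montel spaces if and only if the Banach space $\CC(K)$ is separably injective. In particular, it fails for $K=[0,1]$. Without the Montel property it fails for every infinite $K$, and $U$ can then be taken to be an inductive limit of Hilbert spaces. We also prove that the strict topology on $\Cb(\Omega)$ for a $\mu$-space $\Omega$ is $B_r$-complete only if $\Omega$ is compact or discrete. Nevertheless, the closed graph theorem needed for continuous maximal regularity holds for all sequentially complete LF-spaces and for $\Cb(\Omega)$ over every Polish space.
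\end{abstract}
\maketitle

\section{Introduction}

Estimates for evolution equations are often obtained from solvability by means of the closed graph theorem. Travis \cite{travis} argued in this way for the equation $u'=Au+f$ with continuous forcing terms in a Banach space. Kruse and Schwenninger \cite{KS} carried his characterisation of continuous maximal regularity over to locally convex state spaces $X$ and input spaces $U$. Their results apply whenever every closed linear map
\[
\CC([0,r];U)\to X
\]
is continuous, in which case they call $X$ a \emph{$3\CC_U$-space}. The known closed graph theorems reduce this requirement to structural properties of spaces of continuous functions, see \cite[Appendix A]{KS}. For two basic classes of non-metrisable spaces, LB-spaces and spaces with a strict topology, these properties are the subject of old problems. The purpose of this paper is to solve them.

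De Wilde's theorem requires the domain to be ultrabornological. This leads to the \emph{Bierstedt--Schmets problem}, which dates from the 1980s, see \cite{schmets,bierstedt,BB}:
\begin{center}
\emph{Is $\CC(K;U)$ bornological if $K$ is compact and $U$ is a complete LB-space?}
\end{center}
There is a good deal of evidence for an affirmative answer. If $U=\operatorname{ind}_n U_n$, then the LB-space $\operatorname{ind}_n\CC(K;U_n)$ is a dense topological subspace of $\CC(K;U)$ by a theorem of Mujica \cite{mujica}. This settles the case in which each compact subset of $U$ is compact in a step. Suppose next that $U$ is a \emph{DFM-space}, i.e.\ the strong dual of a Fr\'echet--Montel space. Dierolf and Doma\'nski proved that the answer is then affirmative for $K=\beta\N$ \cite{DD93} and for a convergent sequence \cite{DD95}. Further sufficient conditions are due to Frerick and Wengenroth \cite{FW}. We know of no counterexample in the literature, and the case $K=[0,1]$ appears to have been undecided even for DFM-spaces.

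Our main result, Theorem \ref{thm:main} with Corollary \ref{cor:CK}, states that
\[
\CC(K;U)\text{ is bornological for all DFM-spaces }U
\iff \CC(K)\text{ is separably injective}.
\]
Thus the two results of Dierolf and Doma\'nski reflect the injectivity of $\ell^\infty$ and Sobczyk's theorem on $c_0$. A metrisable $K$ has the property exactly if one of its derived sets of finite order is empty, so the answer is negative for $[0,1]$. If $U$ is merely reflexive, the answer is negative for \emph{every} infinite $K$, see Theorem \ref{thm:hilbert}.

We prove the equivalence for the operator spaces $\LL_b(F;Y)$, where $F$ is a Fr\'echet--Montel space and $Y$ an arbitrary Banach space. Taskinen's solution of Grothendieck's problem of topologies \cite{taskinen} showed that spaces of operators from a Fr\'echet space to a Banach space need not be DF-spaces. That obstruction comes from the finite-dimensional structure of $Y$, and it is absent for $\mathcal{L}_\infty$-spaces such as $\CC(K)$, cf.\ \cite{DFT}. Ours is infinite-dimensional. We use the classical Montel space of K\"othe and Grothendieck which has $\ell^1$ as a quotient. The quotient map has a bounded right inverse with respect to each single seminorm. If $\LL_b(F;Y)$ is bornological for suitable subspaces $F$, then the \emph{differences} of these right inverses produce extensions of $Y$-valued operators.

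The second problem concerns the space $(\Cb(\Omega),\beta_0)$ with the strict topology, on which Markov semigroups act. Here the closed graph theorem used in \cite{KS} requires the range to be $B_r$-complete. This is known if $\Omega$ is compact or, by a result of Collins \cite{collins}, discrete. The remaining cases were considered by Summers \cite{summers70} and Kraaij \cite{kraaij}, and the question is posed for Polish spaces and hemicompact $k_\R$-spaces in \cite[Problem A.9]{KS}. We show that for these spaces, and for all $\mu$-spaces, the two known cases are the only ones.

Section \ref{sect:notions} fixes the notation. Section \ref{sect:hilbert} contains the example with Hilbert steps and Section \ref{sect:montel} the main result. Section \ref{sect:strict} treats the strict topology. In Section \ref{sect:3C} we prove that the closed graph theorems sought in \cite{KS} are true in both settings, although the structural properties fail. There we also answer \cite[Problem A.6]{KS} on the Mazur property. The facts we need about the K\"othe--Grothendieck space are proved in Appendix \ref{app:KG}.

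\section{Notions and preliminaries}\label{sect:notions}

All locally convex spaces are Hausdorff and over $\K=\R$ or $\mathbb{C}$. The letter $\Omega$ denotes a completely regular Hausdorff space, and $\CC(\Omega;U)$ carries the compact-open topology. We write $\LL_b(F;Y)$ for the space of continuous linear maps with the topology of uniform convergence on bounded sets, and $F_b'\coloneqq\LL_b(F;\K)$. A linear map is \emph{closed} if its graph is closed. Our general references are \cite{jarchow,MV}.

For subsets $A_n$ of a linear space which contain $0$, we denote by $\sum_n A_n$ the union of the sets $\sum_{n\le N}A_n$, $N\in\N$. An \emph{LF-space} is a Hausdorff inductive limit $U=\operatorname{ind}_n U_n$ of an increasing sequence of Fr\'echet spaces with continuous inclusions. It is an \emph{LB-space} if the steps $U_n$ can be chosen to be Banach spaces. If $V_n$ is an absolutely convex $0$-neighbourhood in $U_n$ for each $n$, then $\sum_n V_n$ is one in $U$. The limit is \emph{regular} if each bounded subset of $U$ is a bounded subset of some step. An LB-space with reflexive steps is regular, complete and reflexive by \cite[Theorem 6]{komatsu}.

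A locally convex space is \emph{bornological} if each absolutely convex set which absorbs all bounded sets is a $0$-neighbourhood.

\begin{rem}\label{rem:born}
Let $(\BB_n)$ be a sequence of absolutely convex subsets of a locally convex space $X$ such that each bounded set is absorbed by some $\BB_n$. For any $\eps_n>0$ the set $W\coloneqq\sum_n\eps_n\BB_n$ is absolutely convex and absorbs all bounded sets. So $X$ is not bornological if $X\setminus W$ contains a null sequence. If the $\BB_n$ are increasing bounded Banach disks, then the bornological space associated with $X$ is the inductive limit of the Banach spaces they span, and hence an LB-space.
\end{rem}

A Banach space $Y$ is \emph{separably injective} if, for each separable Banach space $Z$ and each closed subspace $Z_0$, every $S\in\LL(Z_0;Y)$ has an extension in $\LL(Z;Y)$. In this case there is $\lambda\ge1$, depending only on $Y$, such that the extension can be chosen with norm at most $\lambda\|S\|$. Otherwise an $\ell^1$-sum of counterexamples of norm one for $\lambda=1,2,\ldots$ would have no extension at all. We refer to \cite{ACCGM} for the theory of these spaces.

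The \emph{strict topology} $\beta_0$ on the space $\Cb(\Omega)$ of bounded continuous functions, called substrict in \cite{KS,sentilles}, is generated by the seminorms $|f|_v\coloneqq\sup_\Omega v|f|$. Here $v\ge0$ is bounded and $\{v\ge\eps\}$ is compact for all $\eps>0$. The $\beta_0$-bounded sets are the norm-bounded sets, and on them $\beta_0$ agrees with the compact-open topology \cite[Theorems 2.4, 4.7]{sentilles}. The space $(\ell^\infty,\beta_0)=(\Cb(\N),\beta_0)$ is complete and has the dual $\ell^1$.

Finally, $\Omega$ is a \emph{$\mu$-space} if each subset on which all functions in $\CC(\Omega)$ are bounded is relatively compact. Metrisable spaces and Lindel\"of spaces, in particular hemicompact spaces, are $\mu$-spaces. We use two standard families of functions.

\begin{rem}\label{rem:bumps}
(a) If $K\subset\Omega$ is infinite, there are $t_n\in K$ and $\varphi_n\in\CC(\Omega;[0,1])$ with $\varphi_n(t_n)=1$ and $\varphi_n\varphi_m=0$ for $n\ne m$. To see this, let $O$ be open with $O\cap K$ infinite. Two points of $O\cap K$ have open neighbourhoods in $O$ with disjoint closures. For one of these, say $O_1$, the set $(O\setminus\overline{O_1})\cap K$ is infinite. Recursion yields pairwise disjoint open sets which meet $K$, and complete regularity yields the $\varphi_n$. For each null sequence $(u_n)$ in a locally convex space $U$, the series $\sum_n\varphi_nu_n$ converges uniformly to an element of $\CC(\Omega;U)$.

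(b) Let $\Omega$ be a non-compact $\mu$-space and $K\subset\Omega$ non-empty and compact. There is an unbounded continuous $\theta\colon\Omega\to[0,\infty)$. Choose $s_m\in\Omega$ with $\theta(s_1)>1+\max_K\theta$ and $\theta(s_{m+1})>\theta(s_m)+2$, and put $\psi_m\coloneqq\max\{0,1-|\theta-\theta(s_m)|\}$. Then $\psi_m(s_m)=1$ and $\psi_m=0$ on $K$, and the supports of the $\psi_m$ form a disjoint, locally finite family.
\end{rem}

\section{Inductive limits of Hilbert spaces}\label{sect:hilbert}

We begin with the simpler of our two constructions. It gives a null sequence whose terms are sums of small elements of the steps, while the summands cannot be chosen from compact sets.

For $n\in\N_0$ and $i,k\in\N$ let $v_n(i,k)\coloneqq1/k$ if $i\le n$, and $v_n(i,k)\coloneqq1$ if $i>n$. Let $U_n$ be the space of all $u=((g_{ik}),(w_{ijk}))\in\K^{\N^2}\times\K^{\N^3}$ for which
\[
\|u\|_n^2\coloneqq\sum_{i,k}\Bigl(v_n(i,k)^2\Bigl|g_{ik}+\sum_{j\le n}w_{ijk}\Bigr|^2
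+\sum_{j\le n}\frac{|w_{ijk}|^2}{i^2}+\sum_{j>n}\frac{|w_{ijk}|^2}{j^2}\Bigr)
\]
is finite. An invertible change of coordinates turns $U_n$ into a weighted $\ell^2$-space. The inclusion $U_n\subset U_{n+1}$ holds and is continuous, since $v_{n+1}\le v_n\le1$ and $\sum_{i,k}|w_{i,n+1,k}|^2\le(n+1)^2\|u\|_n^2$. All coordinates are continuous on each step. Therefore $U\coloneqq\operatorname{ind}_nU_n$ is Hausdorff, and so it is a separable, regular, complete and reflexive LB-space.

\begin{thm}\label{thm:hilbert}
Let $U$ be the inductive limit of Hilbert spaces defined above. If $\Omega$ contains an infinite compact set, then $\CC(\Omega;U)$ is not bornological.
\end{thm}

\begin{proof}
Let $x_{ik}$ and $y_{ijk}$ be the unit vectors belonging to the coordinates $g_{ik}$ and $w_{ijk}$. Then
\begin{equation}\label{eq:three}
\|y_{ijk}\|_0=\frac1j,\qquad\|x_{ik}-y_{ijk}\|_j=\frac1i,\qquad\|x_{ik}\|_i=\frac1k.
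\end{equation}

First, we show that each absolutely convex $0$-neighbourhood $V$ in $U$ contains all but finitely many $x_{ik}$. Choose $\delta_n>0$ such that $\|u\|_n\le\delta_n$ implies $u\in\frac12V$, and fix $j\ge1/\delta_0$. If $i\ge1/\delta_j$, then $x_{ik}\in V$ for all $k$ by the first two identities in \eqref{eq:three}. For each of the finitely many other $i$, the third identity gives $x_{ik}\in V$ for $k\ge1/\delta_i$.

Let $K\subset\Omega$ be infinite and compact. Take points $t_{ik}\in K$ and functions $\varphi_{ik}$ as in Remark \ref{rem:bumps} (a), indexed by $\N^2$. By the first step the functions
\[
f_m\coloneqq\sum_{i\ge m}\sum_{k}\varphi_{ik}x_{ik},\qquad m\in\N,
\]
form a null sequence in $\CC(\Omega;U)$. Let $\BB_n$ be the set of $f\in\CC(\Omega;U)$ which map $K$ into the closed unit ball of $U_n$. As $U$ is regular, each bounded subset of $\CC(\Omega;U)$ is absorbed by some $\BB_n$. By Remark \ref{rem:born} it remains to prove that no $f_m$ belongs to $\sum_{n\ge0}2^{-n-2}\BB_n$.

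Suppose that $f_m=\sum_{n=0}^Nh_n$ with $h_n\in2^{-n-2}\BB_n$, and fix $i>\max\{m,N\}$. For $n\le N$ we have $v_n(i,k)=1$, and thus
\[
|g_{ik}(h_n(t_{ik}))|\le2^{-n-2}+\sum_{j\le n}|w_{ijk}(h_n(t_{ik}))|,\qquad k\in\N.
\]
The map $U\to\ell^2$, $u\mapsto(w_{ijk}(u))_k$, has norm at most $\max\{i,j\}$ on each step, so it is continuous. It therefore maps $h_n(K)$ onto a compact subset of $\ell^2$. On such a set the $k$-th coordinate tends to $0$ uniformly, whence $w_{ijk}(h_n(t_{ik}))\to0$ as $k\to\infty$. Since $f_m(t_{ik})=x_{ik}$, we arrive at the contradiction
\[
1=\lim_{k\to\infty}g_{ik}(f_m(t_{ik}))\le\sum_{n=0}^N2^{-n-2}<\frac12.\qedhere
\]
\end{proof}

If $\Omega$ is the one-point compactification of $\N$, then $\CC(\Omega;U)\cong c_0(U)\times U$. So the space $c_0(U)$ of null sequences is not bornological either.

\section{DFM-spaces and separable injectivity}\label{sect:montel}

In a Montel space the closed bounded sets are compact, so the preceding argument breaks down. Here the answer depends on $K$.

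Let $F$ be a Fr\'echet--Montel space and $K$ a compact Hausdorff space. The formula $(Tx)(t)=\langle f(t),x\rangle$ defines a topological isomorphism
\begin{equation}\label{eq:iso}
\CC(K;F_b')\cong\LL_b(F;\CC(K)).
\end{equation}
Indeed, the operators $T$ correspond to the weak*-continuous functions $f$, whose ranges are equicontinuous by the Banach--Steinhaus theorem. On equicontinuous sets the weak* topology agrees with that of compact convergence, which is the strong topology as $F$ is Montel. Both sides carry the seminorms $\sup_{t\in K,\,x\in D}|\langle f(t),x\rangle|$ for bounded $D\subset F$.

We therefore study $\LL_b(F;Y)$ for a Banach space $Y$. Given an increasing fundamental sequence $(p_n)$ of seminorms on $F$, let $F_n$ be the completion of $(F/\ker p_n,p_n)$ and
\[
\BB_n\coloneqq\{T\in\LL(F;Y)\;|\;\|Tx\|\le p_n(x)\text{ for all }x\in F\}.
\]
This is the unit ball of the Banach space $\LL(F_n;Y)$. Bounded subsets of $\LL_b(F;Y)$ are equicontinuous, so Remark \ref{rem:born} applies to $(\BB_n)$.

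We first express the failure of separable injectivity in a form that is stable under perturbation.

\begin{prop}\label{prop:far}
Let $Y$ be a Banach space which is not separably injective. Then there are a closed subspace $E\subset\ell^1$ and $S_m\in\LL(E;Y)$, $m\in\N$, such that $\|S_m\|\le1$, $S_mz\to0$ for each $z\in E$, and
\begin{equation}\label{eq:far}
\|S_m-R_{|E}\|>\tfrac12\qquad\text{for all }m\in\N\text{ and }R\in\LL(\ell^1;Y).
\end{equation}
\end{prop}

\begin{proof}
Let $Z_0$ be a closed subspace of a separable Banach space $Z$ such that some $S\in\LL(Z_0;Y)$ has no extension to $Z$. Take a quotient map $\pi\colon\ell^1\to Z$ and put $E_0\coloneqq\pi^{-1}(Z_0)$. Then $S\pi_{|E_0}$ has no extension to $\ell^1$, because an extension would vanish on $\ker\pi$ and induce an extension of $S$.

We claim that for every $l\in\N$ there is $A_l\in\LL(E_0;Y)$ with $\|A_l\|\le1$ and
\[
\|A_l-R_{|E_0}\|>\tfrac12\qquad\text{for all }R\in\LL(\ell^1;Y)\text{ with }\|R\|\le l.
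\]
If this fails for some $l$, then for every $A\in\LL(E_0;Y)$ there is $R$ with $\|R\|\le l\|A\|$ and $\|A-R_{|E_0}\|\le\frac12\|A\|$. Applying this repeatedly to the remainder gives an absolutely convergent series in $\LL(\ell^1;Y)$ whose sum extends $A$. This is impossible for $A=S\pi_{|E_0}$.

Now identify $\ell^1$ isometrically with $\ell^1(\N;\ell^1)$, and set
\[
E\coloneqq\ell^1(\N;E_0),\qquad S_m((z_l)_l)\coloneqq\sum_{l\ge m}A_lz_l.
\]
Then $\|S_m\|\le1$ and $S_m\to0$ pointwise. Restriction to the $l$-th summand with $l\ge\max\{m,\|R\|\}$ yields \eqref{eq:far}.
\end{proof}

The second ingredient is a version of the K\"othe--Grothendieck space, cf.\ \cite[\S31.5]{koethe}. For $n,j,k\in\N$ and $x\in\K^{\N^2}$ put
\begin{equation}\label{eq:KG}
a_n(j,k)\coloneqq\begin{cases}(jk)^n,&j<n,\\ j^n,&j\ge n,\end{cases}
\qquad p_n(x)\coloneqq\sum_{j,k}a_n(j,k)|x_{jk}|.
\end{equation}
Then $1\le a_n\le a_{n+1}$. Let $M_n$ be the Banach space $\{x\;|\;p_n(x)<\infty\}$ and $M$ the Fr\'echet space $\bigcap_nM_n$. We define
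\begin{align*}
Q&\colon M_1\to\ell^1, & (Qx)_k&\coloneqq\sum_jx_{jk},\\
J_n&\colon\ell^1\to M_n, & (J_nz)_{jk}&\coloneqq\delta_{jn}z_k.
\end{align*}
The definitions give, for $x\in M_1$ and $z\in\ell^1$,
\begin{equation}\label{eq:sections}
\|Qx\|_1\le p_1(x),\qquad QJ_Nz=z,\qquad p_n(J_Nz)=N^n\|z\|_1\quad(n\le N).
\end{equation}
By Proposition \ref{prop:KG} (a), $M$ is a Montel space, and hence so are its closed subspaces.

\begin{thm}\label{thm:main}
For a Banach space $Y$ the following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is separably injective.
\item[(b)] $\LL_b(F;Y)$ is an LB-space for every Fr\'echet--Montel space $F$.
\item[(c)] $\LL_b(F;Y)$ is bornological for every closed subspace $F$ of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) By Remark \ref{rem:born} it suffices to prove that $\LL_b(F;Y)$ is bornological. Let $(p_n)$ be an increasing fundamental sequence of seminorms on $F$ and $\lambda$ an extension constant for $Y$. Let $W$ be an absolutely convex set which absorbs all bounded sets. Choose $\eps_n>0$ with $\lambda\eps_n\BB_n\subset2^{-n}W$, and put
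\[
q_N\coloneqq\sum_{n=1}^N\eps_np_n,\qquad D\coloneqq\{x\in F\;|\;q_N(x)\le1\text{ for all }N\}.
\]
The set $D$ is bounded. We show that $W$ contains each $T\in\LL(F;Y)$ with $\sup_{x\in D}\|Tx\|<1$.

For such a $T$ there is $N$ with $\|Tx\|\le q_N(x)$ for all $x\in F$. Otherwise there are $x_N\in F$ with $q_N(x_N)<1=\|Tx_N\|$ for all $N$. As $p_n(x_N)\le1/\eps_n$ for $N\ge n$, the sequence $(x_N)$ is bounded. A subsequence converges because $F$ is Fr\'echet--Montel. Its limit $x$ lies in $D$ and satisfies $\|Tx\|=1$, a contradiction.

Fr\'echet--Montel spaces are separable \cite[11.6.2]{jarchow}. Hence $Z\coloneqq F_1\times\dots\times F_N$ with the norm $\sum_n\eps_np_n(x_n)$ is a separable Banach space. By the estimate above, $T$ induces a contraction on the closure of the diagonal image of $F$ in $Z$. We extend it to $Z$ with norm at most $\lambda$ and restrict the extension to the $N$ factors. This gives $T=\sum_{n=1}^NT_n$ with $T_n\in\lambda\eps_n\BB_n\subset2^{-n}W$. Thus $T\in W$.

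(b)$\Rightarrow$(c) LB-spaces are bornological.

(c)$\Rightarrow$(a) Suppose that $Y$ is not separably injective, and take $E$ and $(S_m)$ from Proposition \ref{prop:far}. Consider the closed subspace
\[
F\coloneqq\{x\in M\;|\;Qx\in E\}
\]
with the norms \eqref{eq:KG}. By Proposition \ref{prop:KG} (c) its local Banach spaces are
\begin{equation}\label{eq:local}
F_n=\{x\in M_n\;|\;Qx\in E\}.
\end{equation}
The operators $T_m\coloneqq S_mQ_{|F}$ are equicontinuous and tend to $0$ pointwise. So they tend to $0$ uniformly on compact sets, and hence in $\LL_b(F;Y)$. We put $\eps_n\coloneqq2^{-n-1}n^{-n}$ and show that no $T_m$ lies in $\sum_n\eps_n\BB_n$. By Remark \ref{rem:born} this contradicts (c).

Assume that $T_m=\sum_{n=1}^NR_n$ with $R_n\in\eps_n\BB_n$. Each $R_n$ extends to an operator $F_n\to Y$ of norm at most $\eps_n$. Since $F$ is dense in $F_N$, and $F_N$ is continuously included in $F_n$ for $n\le N$, we have
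\begin{equation}\label{eq:onFN}
S_mQx=\sum_{n=1}^NR_nx,\qquad x\in F_N.
\end{equation}
For \emph{every} $z\in\ell^1$ and $n\le N$, the vector $J_Nz-J_nz$ lies in $M_n$ and is annihilated by $Q$. By \eqref{eq:local} it belongs to $F_n$. Together with \eqref{eq:sections} this shows that
\[
Rz\coloneqq\sum_{n=1}^NR_n(J_Nz-J_nz),\qquad z\in\ell^1,
\]
defines an operator $R\in\LL(\ell^1;Y)$. If $z\in E$, then moreover $J_nz\in F_n$ for all $n$. Inserting $x=J_Nz$ in \eqref{eq:onFN}, we obtain
\[
\|S_mz-Rz\|=\Bigl\|\sum_{n=1}^NR_nJ_nz\Bigr\|\le\sum_{n=1}^N\eps_nn^n\|z\|_1\le\tfrac12\|z\|_1,\qquad z\in E.
\]
This contradicts \eqref{eq:far}.
\end{proof}

Taking $Y=\CC(K)$ and using \eqref{eq:iso}, we obtain the solution of the Bierstedt--Schmets problem for DFM-spaces.

\begin{cor}\label{cor:CK}
For a compact Hausdorff space $K$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\CC(K)$ is separably injective.
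\item[(b)] $\CC(K;U)$ is an LB-space for every DFM-space $U$.
\item[(c)] $\CC(K;U)$ is bornological for every DFM-space $U$.
\end{enumerate}
\end{cor}

Condition (a) holds for all compact F-spaces, such as $\beta\N$ and $\beta\N\setminus\N$. It also holds if $K$ has \emph{finite height}, i.e.\ if the $n$-th derived set of $K$ is empty for some $n\in\N$. See \cite[Chap.~2]{ACCGM} for both facts. So Corollary \ref{cor:CK} contains the results of \cite{DD93,DD95} quoted in the introduction. In the metrisable case the criterion is purely topological.

\begin{cor}\label{cor:metric}
Let $K$ be compact and metrisable. Then $\CC(K;U)$ is bornological for every DFM-space $U$ if and only if $K$ has finite height. In particular, there is a DFM-space $U$ for which $\CC([0,1];U)$ is not bornological.
\end{cor}

\begin{proof}
We may assume that $K$ is infinite. An infinite-dimensional separable Banach space is separably injective if and only if it is isomorphic to $c_0$, by the theorems of Sobczyk \cite{sobczyk} and Zippin \cite{zippin}. If $K$ is uncountable, then it does not have finite height, and $\CC(K)\not\cong c_0$ because $\CC(K)'$ is not separable. If $K$ is countable, then $\CC(K)\cong c_0$ if and only if $K$ has finite height, by the classification of Bessaga and Pe{\l}czy\'nski \cite{BP}.
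\end{proof}

\begin{rem}
The features of our two counterexamples cannot be combined. If $U$ is a Montel space and a countable inductive limit of Hilbert spaces, then $\CC(K;U)$ is bornological for every compact $K$. Indeed, the seminorms $p_n$ of $F=U_b'$ can then be chosen Hilbertian. In the proof of (a)$\Rightarrow$(b) we take $q_N\coloneqq(\sum_{n\le N}\eps_n^2p_n^2)^{1/2}$ and the corresponding norm on $Z$. Now $Z$ is a Hilbert space, and an orthogonal projection provides the extension for every $Y$.
\end{rem}

\section{$B_r$-completeness of the strict topology}\label{sect:strict}

Let $X$ be a locally convex space. A subspace $H\subset X'$ is \emph{nearly closed} if $H\cap D$ is $\sigma(X',X)$-closed in $D$ for each equicontinuous $D\subset X'$. The space $X$ is \emph{$B$-complete} if all nearly closed subspaces are $\sigma(X',X)$-closed. It is \emph{$B_r$-complete} if $X'$ is the only nearly closed subspace which is $\sigma(X',X)$-dense. A $B_r$-complete space is complete, and its closed subspaces are $B_r$-complete \cite[Chap.~IV, 8.1, 8.2]{schaefer}.

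It is known that these properties are not stable under finite products, see \cite{summers69,vandulst,mukherjee}. We need this for one particular product, which is small enough to embed into all the spaces in question.

\begin{prop}\label{prop:product}
The space $G\coloneqq(c_0,\|\cdot\|_\infty)\times(\ell^\infty,\beta_0)$ is not $B_r$-complete.
\end{prop}

\begin{proof}
We index both factors by $I\coloneqq\N^2$, so that $G'=\ell^1(I)\times\ell^1(I)$. Fix a map $\kappa\colon\N\to I$ which attains each value infinitely often. For $a\in c_0(I)$ and $y\in\ell^1(I)$ define
\[
(\iota a)_{ik}\coloneqq a_{ik}+\frac{a_{\kappa(k)}}{2i},\qquad
(Ty)_\alpha\coloneqq y_\alpha+\sum_{k\in\kappa^{-1}(\alpha)}\sum_i\frac{y_{ik}}{2i},\qquad
(\Delta y)_{ik}\coloneqq\frac{y_{ik}}{i^2}.
\]
Then $\langle Ty,a\rangle=\langle y,\iota a\rangle$ and $\|Ty-y\|_1\le\frac12\|y\|_1$. In particular $\|y\|_1\le2\|Ty\|_1$. Hence the subspace
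\[
H\coloneqq\{(Ty,\Delta y)\;|\;y\in\ell^1(I)\}
\]
contains no pair $(0,\nu)$ with $\nu\ne0$, and so $H\ne G'$.

First, $H$ is weak*-dense. If $(a,b)\in G$ annihilates $H$, then
\[
a_{ik}+\frac{a_{\kappa(k)}}{2i}+\frac{b_{ik}}{i^2}=0,\qquad i,k\in\N.
\]
Fix $\alpha\in I$ and $i\in\N$, and let $k\to\infty$ within $\kappa^{-1}(\alpha)$. This gives $|a_\alpha|\le2\|b\|_\infty/i$. As $i$ is arbitrary, $a=0$, and then $b=0$.

Second, $H$ is nearly closed. Let $(Ty_\gamma,\Delta y_\gamma)$ be an equicontinuous net with weak* limit $(\mu,\nu)\in G'$. Its first components are norm-bounded, and therefore so is $(y_\gamma)$. Moreover, $y_\gamma$ converges coordinatewise to $y\coloneqq(i^2\nu_{ik})_{i,k}$. Thus $y\in\ell^1(I)$ and $\Delta y=\nu$. If $u\in\ell^\infty(I)$ is supported in finitely many rows $\{i\}\times\N$, then
\[
\langle y_\gamma,u\rangle=\langle\Delta y_\gamma,(i^2u_{ik})\rangle\to\langle\nu,(i^2u_{ik})\rangle=\langle y,u\rangle.
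\]
By boundedness this convergence extends to uniform limits of such $u$. For $a\in c_0(I)$ the vector $\iota a$ is such a limit, since $\sup_k|(\iota a)_{ik}|\to0$ as $i\to\infty$. Consequently $\langle\mu,a\rangle=\lim_\gamma\langle y_\gamma,\iota a\rangle=\langle Ty,a\rangle$, and $(\mu,\nu)=(Ty,\Delta y)\in H$.
\end{proof}

\begin{thm}\label{thm:Br}
For a $\mu$-space $\Omega$ the following are equivalent.
\begin{enumerate}
\item[(a)] $(\Cb(\Omega),\beta_0)$ is $B$-complete.
\item[(b)] $(\Cb(\Omega),\beta_0)$ is $B_r$-complete.
\item[(c)] $\Omega$ is compact or discrete.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) holds by definition. The implication (c)$\Rightarrow$(a) is the Krein--\v{S}mulian theorem for compact $\Omega$, and \cite[4.6 Corollary]{collins} for discrete $\Omega$.

(b)$\Rightarrow$(c) Let $\Omega$ be neither compact nor discrete. Suppose first that all compact subsets of $\Omega$ are finite. The indicator function of a non-isolated point is discontinuous, but it is the pointwise limit of a net in $\CC(\Omega;[0,1])$. This net is $\beta_0$-Cauchy, so $(\Cb(\Omega),\beta_0)$ is not even complete.

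Now let $K\subset\Omega$ be infinite and compact. With the functions and points from Remark \ref{rem:bumps} define
\[
\Phi\colon G\to(\Cb(\Omega),\beta_0),\qquad\Phi(a,b)\coloneqq\sum_na_n\varphi_n+\sum_mb_m\psi_m.
\]
For a weight $v$ as in Section \ref{sect:notions} we have
\[
|\Phi(a,b)|_v\le\|v\|_\infty\|a\|_\infty+\sup_m|b_m|\,|\psi_m|_v.
\]
Here $|\psi_m|_v\to0$, because a compact set meets only finitely many supports of the $\psi_m$. Hence $\Phi$ is continuous. Conversely, for $f=\Phi(a,b)$ and each null sequence $(c_m)$ in $[0,1]$,
\[
\|a\|_\infty\le\sup_K|f|,\qquad\sup_mc_m|b_m|\le\sup_mc_m|f(s_m)|+\sup_K|f|.
\]
The right-hand sides are $\beta_0$-continuous seminorms of $f$. So $\Phi$ is a topological embedding, and its range is closed since $G$ is complete. By Proposition \ref{prop:product}, (b) fails.
\end{proof}

Theorem \ref{thm:Br} answers \cite[Problem A.9]{KS} for all Polish and all hemicompact spaces. Its proof uses the $\mu$-property only to find an unbounded continuous function. This leaves one class of spaces.

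\begin{prob}
For which pseudocompact, non-compact spaces $\Omega$ is $(\Cb(\Omega),\beta_0)$ $B_r$-complete?
\end{prob}

\section{Closed graph theorems and $3\CC$-spaces}\label{sect:3C}

\begin{defn}[{\cite[Definition 4.9]{KS}}]
Let $r>0$. A locally convex space $X$ is a \emph{$3\CC_U$-space} if all closed linear maps $\CC([0,r];U)\to X$ are continuous. It is a \emph{$3\CC$-space} if this holds for $U=X$.
\end{defn}

By the previous sections, the hypotheses of \cite[Proposition A.2 (i)]{KS} can fail for DFM-spaces, and those of \cite[Corollary A.8]{KS} fail already for $\Omega=\R$. We now prove the $3\CC$-property by other means. We apply de Wilde's theorem only in the following form: a closed linear map from a Fr\'echet space into a webbed space is continuous \cite[24.31]{MV}. The first proof combines it with the partition of unity argument behind Mujica's theorem \cite{mujica}.

\begin{thm}\label{thm:LF}
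Let $U$ be an LF-space. Then every sequentially complete webbed space $X$ is a $3\CC_U$-space.
\end{thm}

\begin{proof}
Let $U=\operatorname{ind}_nU_n$, let $C\colon\CC([0,r];U)\to X$ be closed and linear, and let $q$ be a continuous seminorm on $X$. The restriction of $C$ to the Fr\'echet space $\CC([0,r];U_n)$ is closed and hence continuous. So there are absolutely convex $0$-neighbourhoods $V_n\subset U_n$ such that $q(Cf)\le2^{-n}$ for all $f\in\CC([0,r];U_n)$ with values in $V_n$. Let $p$ be the Minkowski functional of $V\coloneqq\sum_nV_n$.

Let $f$ be continuous and piecewise affine with values in $V$. We decompose its finitely many values at the nodes and interpolate the summands. This gives $f=\sum_{n\le N}f_n$ with piecewise affine $f_n\in\CC([0,r];U_n)$ taking values in $V_n$. Hence $q(Cf)\le1$. By homogeneity,
\begin{equation}\label{eq:pw}
q(Cf)\le\sup_{t\in[0,r]}p(f(t))
\end{equation}
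for all continuous piecewise affine $f$.

An arbitrary $f\in\CC([0,r];U)$ is the uniform limit of its piecewise affine interpolants $g_k$ at the nodes $lr/k$, $0\le l\le k$. As $q$ was arbitrary, $(Cg_k)$ is a Cauchy sequence by \eqref{eq:pw}. It converges in $X$, and its limit is $Cf$ because $C$ is closed. So \eqref{eq:pw} holds for $f$.
\end{proof}

\begin{rem}
Sequential completeness cannot be weakened to local completeness in Theorem \ref{thm:LF}. Let $U$ be a DFM-space such that $\CC([0,1];U)$ is not bornological, and let $X$ be the associated bornological space. By Remark \ref{rem:born}, $X$ is an LB-space with the same bounded sets as $\CC([0,1];U)$. So it is webbed, regular and locally complete. The identity $\CC([0,1];U)\to X$ is closed but not continuous. In particular, $X$ is not sequentially complete. The link between the Bierstedt--Schmets problem and the completeness of regular LB-spaces is known from \cite{DD93}. For the latter topic, including flawed claims in the literature, see \cite{wegner}.
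\end{rem}

A locally convex space is a \emph{Mazur space} if all sequentially continuous linear forms on it are continuous. The proof of Theorem \ref{thm:LF} applies to such forms as well, so $\CC([0,r];U)$ is a Mazur space for each LF-space $U$. It is asked in \cite[Problem A.6]{KS} whether the Mazur property passes from every complete space $U$ to $\CC(\Omega;U)$. It does not, even for $\Omega=[0,1]$.

\begin{exa}
Let $U\coloneqq\bigoplus_{t\in[0,1]}\K$ be the locally convex direct sum. It is complete, all linear forms on it are continuous, and its bounded sets are finite-dimensional. Thus a convergent sequence in $\CC([0,1];U)$ involves only finitely many coordinates, and
\[
\Lambda f\coloneqq\sum_{t\in[0,1]}f_t(t),\qquad f=(f_t)_t\in\CC([0,1];U),
\]
is well defined and sequentially continuous. If $\Lambda$ were continuous, there would be $c_t\ge0$ with $|\Lambda f|\le\sup_s\sum_tc_t|f_t(s)|$ for all $f$. For some $m\in\N$ infinitely many $t$ satisfy $c_t\le m$. Choose $m+1$ of them and disjointly supported $f_t\in\CC([0,1];[0,1])$ with $f_t(t)=1$, and set all other coordinates equal to zero. This gives the contradiction $m+1\le m$.
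\end{exa}

For the strict topology we can describe exactly which sequentially complete webbed ranges are possible. We use Rosenthal's theorem \cite[Proposition 1.2, Remark 1]{rosenthal}: if $S$ is a bounded operator from $\ell^\infty$ to a Banach space and $\inf_l\|Se_l\|>0$, then $S$ is bounded below on $\ell^\infty(L)$ for some infinite $L\subset\N$.

\begin{thm}\label{thm:Cb}
Let $\Omega$ be a Polish space or a hemicompact $k_\R$-space, and assume that $\Omega$ is not compact. Put $U\coloneqq(\Cb(\Omega),\beta_0)$. For a sequentially complete webbed space $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is a $3\CC_U$-space.
\item[(b)] Every closed linear map $U\to X$ is continuous.
\item[(c)] No subspace of $X$ is isomorphic to the Banach space $\ell^\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) If $C\colon U\to X$ is closed, then so is $f\mapsto C(f(0))$. The latter map is continuous by (a), and we restrict it to the constant functions.

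(b)$\Rightarrow$(c) Suppose that $X$ contains the Banach space $\ell^\infty$, necessarily as a closed subspace. Take $s_m$ and $\psi_m$ from Remark \ref{rem:bumps} (b). The map $Cf\coloneqq(f(s_m))_m\in\ell^\infty$ is closed, since its coordinates are continuous. It is not continuous, as $\psi_m\to0$ in $U$ while $\|C\psi_m\|_\infty=1$.

(c)$\Rightarrow$(a) Put $\Omega_1\coloneqq[0,r]\times\Omega$. By \cite[Corollary A.7]{KS} and its proof, $\CC([0,r];U)$ is isomorphic to $(\Cb(\Omega_1),\beta_0)$, carries its Mackey topology and is a Mazur space. Let $C\colon(\Cb(\Omega_1),\beta_0)\to X$ be closed and linear. By de Wilde's theorem, $C$ is continuous for the supremum norm.

We claim that $Cf_k\to0$ whenever $(f_k)$ is a sequence of real functions in $\Cb(\Omega_1)$ which decreases pointwise to $0$. Fix $\eps>0$ and put
\[
h_k\coloneqq\max\{f_k-\eps,0\},\qquad g_k\coloneqq h_k-h_{k+1}\ge0.
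\]
The open sets $\{f_k<\eps\}$ increase to $\Omega_1$. Hence each point has a neighbourhood on which all but finitely many $h_k$ vanish. It follows that $h_k\to0$ for $\beta_0$, and that $\sum_kg_k=h_1$ is a locally finite sum. Therefore
\[
S\colon\ell^\infty\to X,\qquad Sa\coloneqq C\Bigl(\sum_ka_kg_k\Bigr),
\]
is well defined and continuous for the norm of $\ell^\infty$.

Suppose that the partial sums of $\sum_kSe_k$ do not form a Cauchy sequence. Then there are a continuous seminorm $q$ on $X$ and disjoint finite sets $A_l\subset\N$ with $\inf_lq(S1_{A_l})>0$. We apply Rosenthal's theorem to $a\mapsto S(\sum_la_l1_{A_l})$, regarded as an operator into the local Banach space of $q$. On some $\ell^\infty(L)$ with $L$ infinite this map is bounded below with respect to $q$. So it is a topological embedding of $\ell^\infty(L)$ into $X$, contrary to (c).

Thus $Ch_k=Ch_1-\sum_{l<k}Se_l$ converges in $X$. Its limit is $0$ because $C$ is closed. Since $\|f_k-h_k\|_\infty\le\eps$, the map $C$ is norm-continuous and $\eps$ was arbitrary, the claim follows.

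Let $x'\in X'$. A norm-continuous linear form on $\Cb(\Omega_1)$ which tends to $0$ along all sequences decreasing pointwise to $0$ is given by a finite Baire measure \cite[Theorem 7.10.1]{bogachev}. By the claim this applies to $x'\circ C$. Now $\beta_0$-convergent sequences are uniformly bounded and converge pointwise, so $x'\circ C$ is sequentially continuous by dominated convergence. It is continuous by the Mazur property. Hence $C$ is weakly continuous, and it is continuous because its domain carries the Mackey topology.
\end{proof}

\begin{cor}\label{cor:3C}
The following spaces are $3\CC$-spaces:
\begin{enumerate}
\item[(i)] all sequentially complete LF-spaces,
\item[(ii)] $(\Cb(\Omega),\beta_0)$ for every Polish space $\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
LF-spaces are webbed, so (i) follows from Theorem \ref{thm:LF}. In (ii) we may assume that $\Omega$ is not compact, as otherwise we have a Banach space. The space $(\Cb(\Omega),\beta_0)$ is complete \cite[3.6.9]{jarchow}, and it is webbed as a continuous linear image of a Banach space. It is separable by \cite[2.1 Theorem]{summers72}. Hence each of its subspaces is separable for each continuous seminorm, which excludes a copy of $\ell^\infty$. Now Theorem \ref{thm:Cb} applies.
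\end{proof}

By Corollary \ref{cor:3C}, the closed graph hypothesis of \cite[Theorem 4.11, Corollary 5.5]{KS} is automatic for $U=X$ in both classes. These are the results relating continuous maximal regularity, bounded semivariation and admissibility. This covers, for example, semigroups on the space of test functions on an open subset of $\R^d$, and transition semigroups on $(\Cb(\Omega),\beta_0)$ for any Polish state space.

Part (ii) does not extend to all hemicompact $k_\R$-spaces. If $\Omega$ is the disjoint union of $\N$ and $\beta\N$, then $(\Cb(\Omega),\beta_0)$ contains the Banach space $\ell^\infty$, so it is not a $3\CC$-space by Theorem \ref{thm:Cb}.

\appendix
\section{The K\"othe--Grothendieck space}\label{app:KG}

Let $M$, $M_n$, $p_n$ and $Q$ be as in \eqref{eq:KG} and the lines following it. Up to the choice of the weights, parts (a) and (b) below are classical, see \cite[\S31.5]{koethe}.

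\begin{prop}\label{prop:KG}
\leavevmode
\begin{enumerate}
\item[(a)] $M$ is a Fr\'echet--Montel space.
\item[(b)] $Q$ maps $M$ onto $\ell^1$.
\item[(c)] Let $E\subset\ell^1$ be a closed subspace and $n\in\N$. The closure of $\{x\in M\;|\;Qx\in E\}$ in $M_n$ is $\{x\in M_n\;|\;Qx\in E\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $n,l,m\in\N$ with $l\ge n$, and let $P$ be the projection onto the coordinates $(j,k)$ with $j\le l$ and $k\le m$. If $j>l$, then $a_n(j,k)\le a_{n+1}(j,k)/l$. If $j\le l$ and $k>m$, then $a_n(j,k)\le(jk)^n\le a_{l+1}(j,k)/m$. Hence
\[
p_n(x-Px)\le\frac{p_{n+1}(x)}{l}+\frac{p_{l+1}(x)}{m},\qquad x\in M.
\]
On a bounded subset of $M$ the right-hand side becomes uniformly small if we choose first $l$ and then $m$ large. As $P$ has finite rank, bounded sets are precompact for each $p_n$. So they are relatively compact in the Fr\'echet space $M$.

(b) Given $z\in\ell^1$, choose $1=k_1<k_2<\dots$ with $\sum_{k\ge k_j}|z_k|\le2^{-j}$ for $j\ge2$. Put $x_{jk}\coloneqq z_k$ if $k_j\le k<k_{j+1}$, and $x_{jk}\coloneqq0$ otherwise. Each row of $x$ is finitely supported, and the rows with $j>n$ contribute at most $\sum_jj^n2^{-j}$ to $p_n(x)$. Thus $x\in M$ and $Qx=z$.

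(c) The second space is closed in $M_n$ since $Q$ is continuous. Let $x\in M_n$ with $Qx\in E$, and choose finitely supported $x_l$ with $p_n(x-x_l)\to0$. Then $Q(x-x_l)\to0$ in $\ell^1$. By (b) and the open mapping theorem there is a null sequence $(y_l)$ in $M$ with $Qy_l=Q(x-x_l)$. The vectors $x_l+y_l\in M$ satisfy $Q(x_l+y_l)=Qx\in E$ and converge to $x$ in $M_n$.
\end{proof}

\end{document}
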